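\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\res}{\mathsf{res}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\st}{\mathsf{st}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newcommand{\para}{\subsection{}}

\title{Comparing Euler numbers across a geometric transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound for the drop of the Euler number in an arbitrary
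geometric transition of Calabi--Yau threefolds. The singularities need
not be isolated, and need not be complete intersections. The bound shows
that the Euler number cannot increase unless a surface ruled over a
curve of genus at least two is contracted to a point, and that point is
either a non-isolated singularity or has a reducible deformation space.
We do not decide this last case.

We also show that the corresponding inequality is false for Calabi--Yau
threefolds with $\bbQ$-factorial terminal singularities. Togliatti's
quintic gives a family in which the stringy Euler number rises from
$-240$ on the special fiber to $-234$ on the general one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
In 1983 Clemens~\cite{Cle} observed that the small resolution and the
smoothing of a nodal threefold differ by a surgery, in which two-spheres
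are traded for three-spheres. A few years later Reid~\cite{ReiFan}
speculated that operations of this kind might connect all Calabi--Yau
threefolds. The general operation is now called a {\em geometric
transition}. It consists of a birational contraction $\pi:Y\to X$ of a
Calabi--Yau threefold onto a normal projective variety, followed by a
deformation of $X$ to a smooth Calabi--Yau threefold $X_t$.

\para
In the familiar examples a transition loses K\"ahler moduli and gains
complex moduli; see the survey~\cite{RosSur}. Morrison's
conjecture~\cite{Mor} that mirror symmetry reverses transitions leads
one to expect this in general. As $\chi=2(h^{1,1}-h^{2,1})$, the most
basic numerical form of the expectation is the inequality
\begin{equation}
\label{eq:question}
\chi(X_t)\leq\chi(Y).
\end{equation}

\para
The change in topology has been computed one class of singularities at a
time. Nodes are treated in~\cite{Cle}. Namikawa and
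Steenbrink~\cite{NamSte} deal with isolated hypersurface singularities,
and Rossi~\cite{RosHom} with small and type II transitions. Primitive
contractions and their smoothings were studied by Wilson~\cite{Wil} and
Gross~\cite{Gro}, and smooth curves of $A_n$ singularities by
Katz--Morrison--Plesser~\cite{KMP}.

A general contraction is much more complicated. Several singular curves
can meet at a point over which there is a configuration of divisors.
Such a point can have smoothings with different topology, and the
smoothing of $X$ need not be compatible with any factorization of $\pi$
into primitive contractions. We know of no earlier bound for the change
in the Euler number that covers this situation.

\para
A prime divisor $E\subset Y$ contracted by $\pi$ is birationally ruled.
We write $g(E)$ for the genus of its base curve, that is, for the
irregularity of a smooth model of $E$. For a point $x\in X$ let $c(x)$
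be the number of prime divisors contracted to $x$, and put
\[ e(x)=\sum_{\pi(E)=x}\bigl(1-g(E)\bigr). \]
Thus $e(x)\leq c(x)$, and both vanish for all but finitely many $x$.

We will call a singular point $x$ {\em good} if it is isolated and the
base of its semiuniversal deformation is irreducible. Isolated
Gorenstein threefold singularities of embedding dimension at most six
are good, since they are complete intersections or
Pfaffian~\cite{BucEis}, and so are unobstructed.

Our main result needs the Calabi--Yau condition only in its second part.

\begin{Theorem}
\label{thm:main}
Let $X$ be a projective threefold with Gorenstein canonical
singularities, let $\pi:Y\to X$ be a projective crepant resolution, and
let $X_t$ be a smoothing of $X$. Then
\[ \chi(Y)-\chi(X_t)\ \geq\ 2\sum_{x\in X}e(x). \]
If $Y$ is a Calabi--Yau threefold, then
\[ \chi(Y)-\chi(X_t)\ \geq\ 2\sum_{x\ \mathrm{good}}c(x)
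   \ +\ 2\sum_{x\ \mathrm{not\ good}}e(x). \]
\end{Theorem}

\begin{Corollary}
\label{cor:main}
A geometric transition satisfies~\eqref{eq:question} unless $X$ has a
singular point $x$ which is not good and has $e(x)<0$. In
particular~\eqref{eq:question} holds whenever no divisor with
$g(E)\geq2$ is contracted to a point.
\end{Corollary}

\para
The corollary applies to every smoothing of a Calabi--Yau threefold with
compound Du Val singularities, isolated or not, because then all fibers
of $\pi$ have dimension at most one. It applies to every transition out
of a threefold that is very general in its moduli space
(Lemma~\ref{lem:general}). Divisors contracted to curves play no role in
it, whatever their genus.

We have not proved~\eqref{eq:question} for all transitions: the
exceptional case in Corollary~\ref{cor:main} remains open. Our second
result shows that divisors of high genus are a real obstacle. Recall
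that Batyrev's stringy Euler number $\chi_\st$~\cite{Bat} is defined for
all varieties with canonical singularities, and agrees with the Euler
number of a crepant resolution when there is one.
So~\eqref{eq:question} says that $\chi_\st(X_t)\leq\chi_\st(X)$, and it
is natural to ask for this inequality also when $X_t$ is a singular
minimal model.

\begin{Theorem}
\label{thm:togliatti}
There is a flat projective family of threefolds $X_t$ over a disc, with
trivial canonical bundles, that has the following properties.
\begin{itemize}
\item[(a)] $X_0$ has a single singular point, and it has a projective
crepant resolution of Euler number $-240$.
\item[(b)] For $t\neq0$ the threefold $X_t$ is $\bbQ$-factorial, its
singularities are $31$ nodes, and $\chi_\st(X_t)=-234$.
\end{itemize}
Hence the stringy Euler number is not upper semicontinuous in families
of threefolds with Gorenstein canonical singularities.
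\end{Theorem}

\para
The proof of Theorem~\ref{thm:main} compares the exceptional fiber and
the Milnor fiber over each point $x$. Their second cohomology groups are
controlled by a punctured neighborhood of $x$. There the resolution and
the smoothing are both fibered, along the singular curves, in
diffeomorphic four-manifolds. The two monodromies need not agree, but
they differ by an element of a Weyl group, and such a change cannot
increase the number of invariant classes.

\subsection{Outline of the paper}
Section~\ref{sec:classical} reduces the problem to a local one and works
out the standard examples. Section~\ref{sec:roadmap} derives an exact
local formula from three propositions, which are proved in
Sections~\ref{sec:monodromy} and~\ref{sec:fibers}. We finish the proof
of Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and we construct
the family of Theorem~\ref{thm:togliatti} in Section~\ref{sec:togliatti}.

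\subsection{Standing assumptions}
Varieties are complex, and cohomology has rational coefficients unless
we say otherwise. A Calabi--Yau threefold is smooth and projective, with
trivial canonical bundle and $H^1(\cO)=0$. For a birational contraction
$\pi:Y\to X$ of such a threefold onto a normal projective variety, $X$
is automatically Gorenstein and canonical, and $\pi$ is crepant. A
smoothing is a flat holomorphic map $f:\cX\to\Delta$ to a disc with
special fiber $X$ and all other fibers smooth. It is proper when $X$ is
projective. We also allow smoothings of a germ $(X,x)$.

\section{The classical transitions}
\label{sec:classical}

In this section we write the change in the Euler number as a finite sum
of local terms, and we compute these terms in some well-known cases. We
keep the hypotheses of the first part of Theorem~\ref{thm:main}.

\para
For $x\in X$ let $Y_x=\pi^{-1}(x)$ be the exceptional fiber. Let $F_x$
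be the Milnor fiber, the intersection of $X_t$ with a ball of radius
$\varepsilon$ around $x$, where $0<|t|\ll\varepsilon\ll1$. Define
\[ \delta(x)=\chi(Y_x)-\chi(F_x). \]
The groups $H^*(Y_x)$ and $H^*(F_x)$ are the stalks of two constructible
complexes on $X$, namely $R\pi_*\bbQ$ and the complex of nearby cycles
$\psi=\psi_f\bbQ$. Their hypercohomology groups are $H^*(Y)$ and
$H^*(X_t)$. Both complexes restrict to $\bbQ$ on the smooth locus of
$X$.

\para
\label{subsec:generic}
Outside a finite set, every singular point of $X$ has a neighborhood
isomorphic to $S\times\Delta$, where $S$ is a Du Val
singularity~\cite{ReiCan}. After enlarging the finite set we can assume
that over this neighborhood $\pi$ is the product of $\Delta$ with the
minimal resolution of $S$.

At such a point choose a function $\ell$ on $\cX$ which restricts to a
coordinate on the singular curve. Then $(\ell,f):\cX\to\bbC^2$ is a
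deformation of $S$. Its discriminant contains the axis $t=0$. It is not
all of $\bbC^2$, because a general level set of $\ell$ on the manifold
$X_t$ is smooth. So near all but a discrete set of points of the axis
the discriminant is the axis itself. At these points $F_x$ is a fiber
bundle over a disc, whose fiber is the Milnor fiber of $S$.

If $S$ has rank $r$, then its Milnor fiber and its minimal resolution
are both homotopy equivalent to a bouquet of $r$ two-spheres. Therefore
$\delta$ vanishes at the general point of every singular curve. Being
constructible, it has finite support. Additivity of the Euler
characteristic now gives
\begin{equation}
\label{eq:localize}
\chi(Y)-\chi(X_t)=\sum_{x\in X}\delta(x).
\end{equation}

\para
At a node $Y_x=\bbP^1$ and $F_x\simeq S^3$, so $\delta(x)=2$. At the
vertex of the cone over a smooth cubic surface, $Y_x$ is the surface and
$F_x$ is a bouquet of sixteen three-spheres, so $\delta(x)=9+15=24$.

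A smooth curve of $A_1$ singularities in a Calabi--Yau threefold, of
genus $g\geq2$, has a smoothing of the local form $uv+z^2=t\varphi(w)$,
where $\varphi\,dw^2$ is a quadratic differential with simple zeros. At
each zero $F_x$ is contractible and $\delta(x)=1$. The Euler number
drops by $4g-4$.

\para
\label{subsec:quintic}
In these examples $\chi(Y_x)$ is positive. That is not always so. The
singularity $w^2=T_0(x_1,x_2,x_3)$, with $T_0$ the equation of a smooth
plane quintic $C$, has a crepant resolution whose exceptional fiber is
the union of a plane and a ruled surface over $C$, glued along $C$ (see
Section~\ref{sec:togliatti}). Since $C$ has genus six,
\[ c(x)=2,\qquad e(x)=-4,\qquad \chi(Y_x)=3-20+10=-7. \]
Many singularities with odd cohomology in the exceptional fiber can be
found in the work of Closset--Sch\"afer-Nameki--Wang~\cite{CSW}.

\section{A roadmap to the proof}
\label{sec:roadmap}

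We now derive a formula for $\delta(x)$ from three statements whose
proofs occupy the next two sections. From here to the end of
Section~\ref{sec:fibers} we fix a point $x\in X$, and the smoothing only
needs to be defined near $x$.

\para
Let $U$ be the intersection of $X\setminus\{x\}$ with a small open ball
around $x$. Its singular locus is a disjoint union of punctured discs,
possibly empty, and we may assume that all of their points are general
in the sense of~(\ref{subsec:generic}). On these discs we have two local
systems
\[ L^\res=R^2\pi_*\bbQ,\qquad L^\sm=\mathcal H^2(\psi). \]
Their stalks are the second cohomology groups of the minimal resolution
and of the Milnor fiber of a transversal slice. We write $h^0(L^\res)$
and $h^0(L^\sm)$ for the dimensions of their spaces of sections over
$\Sing U$.

\begin{Proposition}
\label{prop:monodromy}
We have $h^0(L^\sm)\leq h^0(L^\res)$.
\end{Proposition}

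\begin{Proposition}
\label{prop:resolution}
The exceptional fiber has $b_i(Y_x)=b_i(U)$ for $i=0,1$, and
\[ b_2(Y_x)=c(x)+b_2(U)+h^0(L^\res),\quad
   b_3(Y_x)=2\!\!\sum_{\pi(E)=x}\!\!g(E),\quad b_4(Y_x)=c(x). \]
Moreover, if $\widetilde E$ is a resolution of a prime divisor $E$
contracted to $x$, then $H_3(\widetilde E)\to H_3(Y)$ is injective.
\end{Proposition}

\begin{Proposition}
\label{prop:smoothing}
The Milnor fiber has $b_i(F_x)=b_i(U)$ for $i=0,1$, it has $b_i(F_x)=0$
for $i>3$, and
\[ b_2(F_x)\leq b_2(U)+h^0(L^\sm). \]
\end{Proposition}

These combine to give a local refinement of the first half of
Theorem~\ref{thm:main}.

\begin{Theorem}
\label{thm:local}
The integer $d(x)=b_2(Y_x)-c(x)-b_2(F_x)$ is non-negative, and
\[ \delta(x)=2e(x)+d(x)+b_3(F_x). \]
In particular $\delta(x)\geq2e(x)$.
\end{Theorem}

\begin{proof}
The three propositions give
\[ b_2(F_x)\leq b_2(U)+h^0(L^\sm)\leq b_2(U)+h^0(L^\res)
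   =b_2(Y_x)-c(x), \]
so $d(x)\geq0$. The Betti numbers in degrees zero and one cancel in
$\delta(x)$, and what remains is
\begin{align*}
\delta(x)&=b_2(Y_x)-b_3(Y_x)+b_4(Y_x)-b_2(F_x)+b_3(F_x)\\
&=d(x)+2c(x)-2\sum_{\pi(E)=x}g(E)+b_3(F_x).\qedhere
\end{align*}
\end{proof}

\para
For the node the formula reads $2=0+1+1$, and for the cubic cone it
reads $24=2+6+16$. The singularity in~(\ref{subsec:quintic}) has Milnor
number $64$, so $\delta(x)=-7+63$, and the formula reads $56=-8+0+64$.

\section{Monodromy along the singular curves}
\label{sec:monodromy}

In this section we prove Proposition~\ref{prop:monodromy}.

\para
\label{subsec:roots}
Let $\Lambda$ be an irreducible root lattice of type $A$, $D$ or $E$,
with Weyl group $W$ and a chosen set of simple roots. Every isometry of
$\Lambda$ can be written uniquely as $w\sigma$, with $w\in W$ and
$\sigma$ an automorphism of the Dynkin diagram.

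The group $W$ acts trivially on the discriminant group
$\Lambda^\vee/\Lambda$, while the diagram automorphisms act faithfully.
Indeed, for $A_n$ with $n\geq2$, for $D_n$ with $n$ odd, and for $E_6$,
the non-trivial automorphism acts by $-1$ on a cyclic group of order at
least three. For $D_n$ with $n$ even the diagram automorphisms permute
faithfully the three non-zero elements of $(\bbZ/2)^2$. The other
diagrams have no symmetries. Note also that two automorphisms of the
same diagram are conjugate as soon as they have the same order.

The next lemma is a special case of Springer's results on eigenspaces of
twisted Weyl group elements~\cite{Spr}. We include the short proof.

\begin{Lemma}
\label{lem:weyl}
We have $\dim\Lambda_\bbR^{w\sigma}\leq\dim\Lambda_\bbR^{\sigma}$.
\end{Lemma}

\begin{proof}
Suppose that $w\sigma v=v$, and choose $u\in W$ such that $v'=uv$ is
dominant. Since $\sigma$ normalizes $W$, the vector $\sigma v'$ lies in
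the $W$-orbit of $v$. It is also dominant, and each orbit contains only
one dominant vector. Hence $\sigma v'=v'$.

Thus $\Lambda_\bbR^{w\sigma}$ is covered by the finitely many subspaces
$u^{-1}\Lambda_\bbR^\sigma$, and so it lies in one of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monodromy}]
We treat one punctured disc of $\Sing U$ at a time. Embed $\cX$ locally
in an affine space, and choose a linear function $\ell$ which is not
constant on the disc. Let $\gamma$ be a circle in the disc around the
puncture, so small that $\ell$ is a local coordinate on the disc at
every point of $\gamma$.

For $p\in\gamma$ let $B_p$ be the closed ball with center $p$ and radius
$\eta$ in the hyperplane $\ell=\ell(p)$. For $0<|t|\ll\eta\ll1$ the
compact four-manifolds
\[ M_p^\res=\pi^{-1}(X\cap B_p),\qquad M_p^\sm=X_t\cap B_p \]
form two oriented fiber bundles over $\gamma$. They are the minimal
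resolution and the Milnor fiber of the Du Val singularity
$(X\cap B_p,p)$, and their second cohomology groups form the local
systems $L^\res$ and $L^\sm$. The boundaries of the balls $B_p$ meet $X$
transversally, at smooth points. Letting $t$ tend to zero therefore
gives an isomorphism between the two bundles of boundaries
$\partial M_p^\sm$ and $\partial M_p^\res$.

Each of the two manifolds $M$ is simply connected, and $H_2(M,\bbZ)$
with its intersection form is, up to sign, the root lattice $\Lambda$ of
the singularity. The exact sequence of the pair $(M,\partial M)$
identifies $\Lambda^\vee/\Lambda$ with $H_1(\partial M,\bbZ)$,
compatibly with monodromy.

The monodromy of $M^\res$ permutes the exceptional curves, so it is a
diagram automorphism $\sigma_0$. Write the monodromy of $M^\sm$ as
$w\sigma$. The two induce the same automorphism of the first homology of
the common boundary. By~(\ref{subsec:roots}), $\sigma$ and $\sigma_0$
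have the same order, and hence are conjugate. Lemma~\ref{lem:weyl} now
gives
\[ \dim\Lambda_\bbR^{w\sigma}\leq\dim\Lambda_\bbR^{\sigma}
   =\dim\Lambda_\bbR^{\sigma_0}. \]
The two ends of this inequality are the contributions of our disc to
$h^0(L^\sm)$ and $h^0(L^\res)$.
\end{proof}

\section{The two fibers over a point}
\label{sec:fibers}

In this section we prove Propositions~\ref{prop:resolution}
and~\ref{prop:smoothing}. For isolated singularities the first argument
is the one of de Cataldo and Migliorini~\cite{dCM}. Let $i$ denote the
inclusion of $x$ in $X$.

\para
We use three standard facts about perverse sheaves; see~\cite{BBD}
and~\cite[Chapter 5]{Dim}.
\begin{itemize}
\item[(i)] The complex $R\pi_*\bbQ[3]$ is Verdier self-dual, and is a
direct sum of shifted intersection complexes.
\item[(ii)] If $I$ is an intersection complex with irreducible support
of positive dimension, then $i^*I$ lies in degrees $<0$ and $i^!I$ lies
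in degrees $>0$. Moreover $H^k(i^*I)=\bbH^k(U,I)$ for $k<0$.
\item[(iii)] The complex $P=\psi[3]$ is perverse. Thus $i^*P$ lies in
degrees $\leq0$ and $i^!P$ lies in degrees $\geq0$.
\end{itemize}
No hypothesis on the singularities of $\cX$ is needed in (iii), since
nearby cycles depend only on the restriction to the manifold
$\cX\setminus X$.

\begin{proof}[Proof of Proposition~\ref{prop:resolution}]
Put $K=R\pi_*\bbQ[3]$. The space $U$ has only quotient singularities, so
its intersection complex is $\bbQ_U[3]$. By the local description
in~(\ref{subsec:generic}) and by (i),
\[ K|_U\cong\bbQ_U[3]\oplus L^\res[1]. \]
It follows from (i) that near $x$
\[ K\cong\IC_X\oplus\IC(L^\res)\oplus i_*V \]
for a graded vector space $V$ with $\dim V^k=\dim V^{-k}$.

The first two summands have no stalk at $x$ in degrees $\geq0$. Hence
$V^k=H^{k+3}(Y_x)$ for $k\geq0$. As $Y_x$ has dimension at most two, we
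get $V^k=0$ for $|k|>1$ and
\[ \dim V^{-1}=\dim V^1=b_4(Y_x)=c(x). \]
Taking stalks in degrees $-3$, $-2$, $-1$ and applying (ii) gives the
stated values of $b_0$, $b_1$ and $b_2$.

By (ii) the natural map $H^0(i^!K)\to H^0(i^*K)$ is the identity of
$V^0$. This map is the composite
\[ H_3(Y_x)\to H_3(Y)\cong H^3(Y)\to H^3(Y_x). \]
So the first arrow is injective and the last is surjective. In
particular the mixed Hodge structure on $H^3(Y_x)$ is pure of weight
three.

Let $N$ be the disjoint union of resolutions $\widetilde E$ of the
two-dimensional components of $Y_x$. The map $N\to Y_x$ is an
isomorphism outside a closed subset $Z\subset Y_x$ of dimension at most
one, and the preimage $Z'$ of $Z$ also has dimension at most one. We get
an exact sequence of mixed Hodge structures
\[ H^2(Z')\to H^3(Y_x)\to H^3(N)\to0. \]
The group on the left has weights at most two, so the first map
vanishes. Thus $H^3(Y_x)\cong\bigoplus H^3(\widetilde E)$, and dually
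$\bigoplus H_3(\widetilde E)\cong H_3(Y_x)$. Since
$b_3(\widetilde E)=2g(E)$, the remaining two assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
We have $H^k(i^*P)=H^{k+3}(F_x)$, which vanishes for $k>0$ by (iii).
Consider the exact sequence
\[ H^k(i^!P)\to H^k(i^*P)\to\bbH^k(U,P)\to H^{k+1}(i^!P). \]
By (iii) the middle arrow is an isomorphism for $k\leq-2$ and is
injective for $k=-1$.

By~(\ref{subsec:generic}) the only cohomology sheaves of $\psi$ on $U$
are $\bbQ_U$ in degree zero and $L^\sm$ in degree two. So there is a
distinguished triangle
\[ \bbQ_U[3]\to P|_U\to L^\sm[1]\to\bbQ_U[4]. \]
It gives $\bbH^k(U,P)=H^{k+3}(U)$ for $k\leq-2$, and an exact sequence
\[ 0\to H^2(U)\to\bbH^{-1}(U,P)\to H^0(\Sing U,L^\sm). \]
The proposition follows.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

The first inequality of Theorem~\ref{thm:main} follows
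from~\eqref{eq:localize} and Theorem~\ref{thm:local}. In this section we
improve the local bound at a good point, by deforming $Y$ until the
irrational divisors disappear. We assume that $Y$ is a Calabi--Yau
threefold.

\para
\label{subsec:deform}
Let $\{Y_b\}_{b\in B}$ be the Kuranishi family of $Y=Y_0$. Its base is
smooth by the Bogomolov--Tian--Todorov theorem. Since $H^2(Y,\cO_Y)=0$,
all line bundles on $Y$ extend over $B$, and in particular the
threefolds $Y_b$ are projective.

Extend the pull-back of an ample line bundle on $X$. Its positive powers
have no higher cohomology, by Kawamata--Viehweg vanishing. The relative
Proj of its section ring is therefore a flat family $\{X'_b\}$ of normal
projective varieties with $X'_0=X$, and we have birational contractions
$\pi_b:Y_b\to X'_b$ which deform $\pi$.

The fact that irrational exceptional divisors do not survive a general
deformation goes back to Wilson~\cite{Wil}. We need it in the following
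form.

\begin{Lemma}
\label{lem:general}
For $b$ outside a countable union of proper analytic subsets of $B$,
every prime divisor $E\subset Y_b$ which is mapped to a point by a
birational contraction has $g(E)=0$.
\end{Lemma}

\begin{proof}
Choose a holomorphic family of volume forms $\Omega_b$, and identify the
groups $H_3(Y_b)$ by parallel transport. Suppose that a rational class
$\gamma$ has $\int_\gamma\Omega_b=0$ for all $b$. The form $\Omega_b$
and its first derivatives span $H^{3,0}\oplus H^{2,1}$, so $\gamma$
annihilates this space. Being real, it also annihilates the complex
conjugate, and so $\gamma=0$.

Hence, for $b$ outside a countable union of hypersurfaces, every
non-zero class in $H_3(Y_b)$ has a non-zero period. Now let $E$ be
contracted to a point. The pull-back of $\Omega_b$ to the surface
$\widetilde E$ is zero, while $H_3(\widetilde E)\to H_3(Y_b)$ is
injective by Proposition~\ref{prop:resolution}. So
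$H_3(\widetilde E)=0$.
\end{proof}

\begin{Proposition}
\label{prop:good}
If $x$ is a good point, then $\delta(x)\geq2c(x)$.
\end{Proposition}

\begin{proof}
Choose a Milnor representative of the semiuniversal deformation of
$(X,x)$, with irreducible base $R$. The points of $R$ with smooth fiber
form the complement $R^\circ$ of an analytic subset. This set is
non-empty because $X$ has a smoothing, so it is dense and connected.
Every fiber over $R^\circ$ is therefore diffeomorphic to $F_x$.

Near $x$ the family $\{X'_b\}$ of~(\ref{subsec:deform}) is induced by a
map $\rho:B\to R$. Take $b$ close to zero and as in
Lemma~\ref{lem:general}. Let $N_b\subset X'_b$ be the Stein neighborhood
identified with the fiber over $\rho(b)$. It has finitely many singular
points $x_1,\dots,x_k$; let $N_b^\circ$ be their complement. The
manifold $\pi_b^{-1}(N_b)$ is diffeomorphic to $\pi^{-1}(N_0)$, which
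retracts onto $Y_x$. Hence
\[ \chi(Y_x)=\chi(N_b^\circ)+\sum_j\chi\bigl(\pi_b^{-1}(x_j)\bigr). \]

Since $R^\circ$ is dense, there is a holomorphic arc in $R$ which starts
at $\rho(b)$ and otherwise lies in $R^\circ$. It gives a smoothing of
each germ $(X'_b,x_j)$, with Milnor fiber $F_{x_j}$, and
\[ \chi(F_x)=\chi(N_b^\circ)+\sum_j\chi(F_{x_j}). \]
Subtract, and apply Theorem~\ref{thm:local} to these smoothings. By our
choice of $b$ we obtain
\[ \delta(x)=\sum_j\delta(x_j)\geq2\sum_je(x_j)=2\sum_jc(x_j). \]

Finally, $N_b$ has no cohomology above degree three, because it is
Stein. The Leray spectral sequence of $\pi_b$ then gives
\[ \sum_jc(x_j)=b_4\bigl(\pi_b^{-1}(N_b)\bigr)=b_4(Y_x)=c(x).\qedhere \]
\end{proof}

\para
To obtain the second inequality of Theorem~\ref{thm:main}, insert
in~\eqref{eq:localize} the bound of Proposition~\ref{prop:good} at the
good points and the bound of Theorem~\ref{thm:local} at all the others.
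Corollary~\ref{cor:main} is immediate.

\section{Togliatti's quintic}
\label{sec:togliatti}

In this last section we prove Theorem~\ref{thm:togliatti}. The idea is
to shrink a quintic surface with many nodes into a fivefold point of an
octic, and to take the double cover of $\bbP^3$ branched along that
octic.

\para
Togliatti~\cite{Tog} constructed a quintic surface whose singularities
are $31$ nodes; see also~\cite{Bea}. Write its equation as
$T(x_1,x_2,x_3,u)=0$, with coordinates chosen so that the plane $u=0$
cuts out a smooth curve $C$. On $\bbP^3$, with coordinates
$x_0,\dots,x_3$, define the forms
\[ T_t=T(x_1,x_2,x_3,tx_0),\qquad
   G_t=x_0^3\,T_t+\sum_{i=1}^3a_i
   \left(\frac{\partial T_t}{\partial x_i}\right)^{2} \]
of degrees five and eight. Here $a_1,a_2,a_3$ are general constants. Let
$D_t$ be the octic $G_t=0$, and let
\[ X_t=\{w^2=G_t\}\subset\bbP(1,1,1,1,4). \]
These double covers form a flat projective family with trivial canonical
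bundles. Put $p=[1:0:0:0]$.

\begin{Lemma}
The only singular point of $D_0$ is $p$. For small $t\neq0$ the
singularities of $D_t$ are exactly $31$ nodes.
\end{Lemma}

\begin{proof}
Since $C$ is smooth, the three partial derivatives of $T_0$ vanish
simultaneously only at $p$. So $p$ is the only base point of the linear
system spanned by their squares and $x_0^3T_0$, and Bertini's theorem
gives the first claim. It follows that for small $t$ all singular points
of $D_t$ are close to $p$.

Work in the chart $x_0=1$, and let $H_t$ be the Hessian matrix of $T_t$.
Then
\[ \nabla G_t=\bigl(I+2H_t\diag(a_1,a_2,a_3)\bigr)\nabla T_t. \]
The matrix in parentheses is invertible near $p$ for small $t$, because
$H_0$ vanishes at $p$. In this region $G_t$ and $T_t$ therefore have the
same critical points. At each of them the two functions take the same
value, and the Hessian of one is non-degenerate if and only if that of
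the other is. For $t\neq0$ the surface $T_t=0$ is a rescaled copy of
Togliatti's quintic, whose $31$ nodes tend to $p$ as $t\to0$.
\end{proof}

\subsection{The special fiber}
We resolve $X_0$ by the usual procedure for double
octics~\cite{CynSze}. Blow up $p$, with exceptional plane $E$. The
tangent cone of $D_0$ at $p$ is $T_0=0$, so the strict transform
$\widetilde D$ is smooth and meets $E$ transversally along $C$. If $h$
is the hyperplane class, the branch divisor of the normalized double
cover is
\[ \widetilde D+E\sim8h-4E, \]
which is twice the anticanonical class. Now blow up $C$, and call the
resulting threefold $Q$. The strict transforms of $\widetilde D$ and $E$
are disjoint, and their sum lies in $|-2K_Q|$. The double cover $Y$ of
$Q$ branched along them is smooth with trivial canonical bundle. It is a
projective crepant resolution of $X_0$.

A smooth octic surface has Euler number $304$, the Milnor number of
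$D_0$ at $p$ is $4^3=64$, and $\chi(C)=-10$. Hence
\[ \chi(\widetilde D)=(304-64)-1-10=229,\qquad \chi(Q)=4+2-10=-4, \]
and
\[ \chi(Y)=2\chi(Q)-\chi(\widetilde D)-\chi(E)=-8-229-3=-240. \]
This proves part (a) of Theorem~\ref{thm:togliatti}.

\subsection{The general fiber}
For small $t\neq0$ the singularities of $X_t$ are $31$ nodes, and
\[ \chi(X_t)=2\cdot4-(304-31)=-265. \]
Blowing up a node produces a quadric surface of discrepancy one, so each
node contributes $4/2=2$ to the stringy Euler number in place of $1$.
Therefore
\[ \chi_\st(X_t)=-265+31=-234. \]

It remains to see that $X_t$ is $\bbQ$-factorial. This is equivalent to
the linear independence of the $31$ vanishing spheres in the homology of
a nearby smooth double octic $X'$; see~\cite{Cle} and~\cite{NamSte}. Let
$F\subset X'$ be the Milnor fiber of the singular point of $X_0$. By the
Thom--Sebastiani theorem the eigenvalues of its monodromy are the
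negatives of fifth roots of unity. None of them equals $1$, so the
intersection form on $H_3(F)$ is non-degenerate, and consequently
$H_3(F)\to H_3(X')$ is injective.

The function $w^2-G_t$ is a small deformation of $w^2-G_0$, and our
nodes are non-degenerate critical points of it. Their vanishing spheres
are thus part of a distinguished basis of $H_3(F)$. They are independent
in $H_3(F)$, and hence in $H_3(X')$. This completes the proof of
Theorem~\ref{thm:togliatti}.

\subsection{Remark}
Because $X_t$ is $\bbQ$-factorial, none of its small resolutions is
projective, and the family is not a counterexample
to~\eqref{eq:question}. Indeed the singular point of $X_0$ is good, and
a smoothing of it has Euler number $-296$. The example shows that a
proof of~\eqref{eq:question} in the remaining case cannot come from a
general semicontinuity property of $\chi_\st$.

\end{document}
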